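# Rensets and a Decidable First-Order Theory of Terms with Bindings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu's rensets characterize λ-terms up to alpha-equivalence as the initial model of some equations on the constructors and renaming. I show that these equations, together with freeness of the constructors, existence of fresh names and an induction scheme, prove *every* true first-order statement about terms. Hence the first-order theory of λ-terms with constructors, renaming, swapping and freshness is decidable, with unrestricted quantification over both terms and names. This extends Mal'cev's theorem on term algebras to syntax with bindings. The same method shows that the nominal-logic axioms for λ-terms are complete for the swapping fragment, and that renaming is not definable in this fragment. If one adds term-for-variable substitution, or quantification over permutations, no complete recursive axiomatization exists.

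## 1 Introduction

Every formal development about a logic or a programming language rests on a layer of facts about names: how renaming interacts with the constructors, when two abstractions are equal, which names are fresh for what. These facts are rarely deep, but they are numerous, and their side conditions are easy to get wrong. Much of the research on syntax with bindings is a search for a few principles from which they all follow.

For syntax without bindings, this search ended long ago. The first-order theory of a term algebra is decidable and has an explicit complete axiomatization [13, 14]. For syntax with bindings, nominal logic [16] offers first-order axioms based on swapping. Popescu's rensets [20] offer equations based on renaming, i.e., variable-for-variable substitution, and he proved that λ-terms form their initial model.

Initiality yields a recursor. It does not say which further properties of terms can be derived, or whether an algorithm can tell the true ones from the false ones. The known decision procedures either restrict the quantifier prefix or do not quantify over names (Section 8). To my knowledge, none was known for the whole first-order theory, even in the language of the constructors alone.

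In this paper, I settle both questions for λ-terms. The renset equations, supplemented with freeness, fresh names and induction, form a *complete* theory (Theorem 3). So all first-order statements about the constructors, renaming, swapping and freshness can be decided.

The result is not an instance of the classical ones. Renaming acts at unbounded depth and can count the occurrences of a name. Free-name sets give quantification over finite sets of names. Abstraction turns a set of occurrences into a new term. The proof rests on the fact that terms related by renaming have a common generalization. This reduces any finite configuration of terms to a few generators, about which a formula can only observe some counts up to a threshold.

The method also clarifies how renaming compares with the other standard operators. Swapping is weaker: it has its own complete theory, and cannot define renaming even on concrete terms (Theorems 13 and 14). Substitution and first-class permutations are too strong, since either destroys axiomatizability (Prop. 15).

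The paper is organized as follows. Section 2 gives background, and Section 3 states the axioms and the main theorem. Section 4 studies arbitrary models of the axioms, and Section 5 proves completeness. Section 6 treats nominal logic, Section 7 the undecidable extensions, and Section 8 related work.

## 2 Background

This section recalls terms and rensets (§2.1) and one tool from model theory (§2.2).

### 2.1 Terms with bindings and rensets

Let $\mathsf{Var}$ be a countably infinite set of variables, which I call *names* to distinguish them from logical variables. Let $\mathsf{Trm}$ be the set of λ-terms modulo alpha-equivalence, with constructors $\mathsf{Vr}\,x$, $\mathsf{Ap}\,s\,t$ and $\mathsf{Lm}\,x\,t$. The *renaming* $t[y/x]$ replaces the free occurrences of $x$ by $y$, avoiding capture.

Let $\mathcal T$ be the two-sorted structure with sorts $\mathsf{Var}$ and $\mathsf{Trm}$ and these four operations. Freshness and swapping are definable in $\mathcal T$:

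$$x\,\#\,t \iff \exists y\ne x.\ t[y/x]=t,\qquad\quad s=t[x\wedge y]\iff \mathsf{Lm}\,x\,(\mathsf{Lm}\,y\,t)=\mathsf{Lm}\,y\,(\mathsf{Lm}\,x\,s).$$

A *constructor-enriched (CE) renset* [20] is a set with operations of the same types as those on terms, subject to the following axioms:

- Identity: $t[x/x]=t$.
- Idempotence: if $x\neq y$, then $t[x/y][z/y]=t[x/y]$.
- Chaining: if $y\ne x_2$, then $t[y/x_2][x_2/x_1][x_3/x_2]=t[y/x_2][x_3/x_1]$.
- Commutativity: if $x_2\ne y_1\ne x_1\ne y_2$, then $t[x_2/x_1][y_2/y_1]=t[y_2/y_1][x_2/x_1]$.
- (S1) $(\mathsf{Vr}\,x)[y/z]$ is $\mathsf{Vr}\,y$ if $x=z$, and $\mathsf{Vr}\,x$ otherwise.
- (S2) $(\mathsf{Ap}\,s\,t)[y/z]=\mathsf{Ap}\,(s[y/z])\,(t[y/z])$.
- (S3) If $x\notin\{y,z\}$, then $(\mathsf{Lm}\,x\,t)[y/z]=\mathsf{Lm}\,x\,(t[y/z])$.
- (S4) $(\mathsf{Lm}\,x\,t)[y/x]=\mathsf{Lm}\,x\,t$.
- (S5) If $z\ne y$, then $\mathsf{Lm}\,x\,(t[z/y])=\mathsf{Lm}\,y\,(t[z/y][y/x])$.

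**Theorem 1** [20, §5.1]. The terms form a CE renset. For every CE renset $A$, there is a unique map $\mathsf{Trm}\to A$ that commutes with the constructors and renaming.

### 2.2 Background on model completeness

A theory is *model complete* if every embedding between its models is elementary. Every formula is then equivalent to an existential one.

**Theorem 2** (Robinson's test [9, §8.3]). Suppose that, for all models $M\subseteq N$ of a theory, every existential sentence with parameters from $M$ that holds in $N$ also holds in $M$. Then the theory is model complete.

## 3 A First-Order Theory of Renaming

Let $x\,\#\,t$ abbreviate $\exists y\ne x.\ t[y/x]=t$. The theory **Ren**, in the language of $\mathcal T$, has the following axioms:

- **(Eq)** The CE renset axioms, universally quantified over terms and names.
- **(Free)** $\mathsf{Vr}$ and $\mathsf{Ap}$ are injective, $\mathsf{Lm}\,x\,s=\mathsf{Lm}\,x\,t$ implies $s=t$, and the three constructors have disjoint ranges.
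- **(Fresh)** $\forall t\,\exists x.\ x\,\#\,t$.
- **(Ind)** For each formula $\varphi(t)$, possibly with parameters, $\forall t.\,\varphi(t)$ follows from the three premises
$$\forall x.\ \varphi(\mathsf{Vr}\,x),\qquad \forall s,t.\ \varphi(s)\wedge\varphi(t)\to\varphi(\mathsf{Ap}\,s\,t),\qquad \forall x,t.\ \big(\forall y.\,\varphi(t[y/x])\big)\to\varphi(\mathsf{Lm}\,x\,t).$$

The scheme (Ind) is the first-order form of Gordon and Melham's induction principle [8]. It holds in $\mathcal T$ because renaming preserves size.

**Theorem 3.** A sentence is true in $\mathcal T$ if and only if it is provable in **Ren**. In particular, the first-order theory of $\mathcal T$ is decidable.

**Examples.** The language can say that a term is closed, that it is an η-redex, that each of its free names occurs exactly once, or that two terms have the same free names. Theorem 3 decides unification and disunification problems containing renamings, with unknown names as well as unknown terms. It also decides the proof obligations of the recursor in Theorem 1 whenever the target structure is first-order definable in $\mathcal T$, because (Eq) is a finite set of sentences.

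## 4 Terms in Arbitrary Models

Fix a model of **Ren**. In this section, "name" and "term" refer to its elements, and "definable" allows parameters. "Finite" always has its ordinary meaning. Thus a term may be infinitely deep, and the set $\mathsf{FV}(t)$ of names not fresh for $t$ may be infinite. Every induction on terms below is applied to a first-order formula.

### 4.1 Freshness and simultaneous renaming

By Idempotence, $x\,\#\,t$ implies $t[y/x]=t$ for all $y$. From (S1), (S2) and (Free) we get
$$\mathsf{FV}(\mathsf{Vr}\,x)=\{x\},\qquad \mathsf{FV}(\mathsf{Ap}\,s\,t)=\mathsf{FV}(s)\cup \mathsf{FV}(t).$$
So (Fresh) provides infinitely many names that are fresh for any finitely many terms. Then (S3), (S4) and (Free) give $\mathsf{FV}(\mathsf{Lm}\,x\,t)=\mathsf{FV}(t)\setminus\{x\}$. Identity and (S5) give
$$y\,\#\,\mathsf{Lm}\,x\,t\ \Longrightarrow\ \mathsf{Lm}\,x\,t=\mathsf{Lm}\,y\,(t[y/x]).\tag{1}$$

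By (Ind) and (Free), every term is built with exactly one constructor, its *head*. By (1), (Ind) implies *fresh induction*. In this form, one proves $\varphi(\mathsf{Lm}\,x\,t)$ from $\varphi(t)$, and may assume that $x$ differs from finitely many given names and is fresh for finitely many given terms.

A finite sequence $\rho$ of renamings acts both on terms and on names.

**Lemma 4.** We have $\mathsf{FV}(t\rho)=\rho(\mathsf{FV}(t))$. Moreover, $t\rho=t\rho'$ if and only if $\rho$ and $\rho'$ agree on $\mathsf{FV}(t)$.

*Proof.* Use fresh induction, avoiding the names in $\rho$ and $\rho'$. Both sequences then commute with each constructor, and the bound name is its own only preimage under either. The claims follow from the equations for $\mathsf{FV}$ and from (Free). ∎

A map $\sigma$ on names *lives on* $X$ if it maps $X$ into $X$ and fixes all other names. It is *finitary* if it lives on a finite set $\{x_1,\dots,x_n\}$. Given $t$, choose distinct names $z_i$ outside this set and fresh for $t$. The sequence
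$$[z_1/x_1]\cdots[z_n/x_n]\,[\sigma x_1/z_1]\cdots[\sigma x_n/z_n]$$
agrees with $\sigma$ on $\mathsf{FV}(t)$. Define $t[\sigma]$, a *renaming of* $t$, to be $t\rho$ for any sequence $\rho$ that agrees with $\sigma$ on $\mathsf{FV}(t)$.

For each $\sigma$, this operation is definable. Lemma 4 holds for it, and $t[\sigma][\tau]=t[\tau\circ\sigma]$. It commutes with $\mathsf{Vr}$ and $\mathsf{Ap}$, and with $\mathsf{Lm}\,x$ if $\sigma$ lives on a set not containing $x$. I write $[Y\mapsto y]$ for the map that sends all of $Y$ to $y$ and fixes the other names.

**Lemma 5.** Let $\alpha,\beta,\sigma,\tau$ be finitary. Then
$$(\mathsf{Lm}\,x\,(g[\alpha]))[\sigma]=(\mathsf{Lm}\,y\,(g[\beta]))[\tau]$$
if and only if every $z\in\mathsf{FV}(g)$ satisfies one of the following:

- $\alpha z=x$ and $\beta z=y$;
- $\alpha z\ne x$, $\beta z\ne y$ and $\sigma\alpha z=\tau\beta z$.

*Proof.* Choose $w$ fresh for $g$ and outside a finite set that contains $x,y$ and on which the four maps live. By (1), the left side is $\mathsf{Lm}\,w\,(g[\gamma])$. Here, for $z\in\mathsf{FV}(g)$, we have $\gamma z=w$ if $\alpha z=x$, and $\gamma z=\sigma\alpha z\ne w$ otherwise. Rewrite the right side in the same way, and apply (Free) and Lemma 4. ∎

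### 4.2 Nearness

Terms $s,t$ are *near*, written $s\approx t$, if $s[\sigma]=t[\tau]$ for some finitary $\sigma,\tau$. Equivalently, $s[Y\mapsto y]=t[Y\mapsto y]$ for some finite $Y$ and $y\in Y$. This equation then holds for all larger finite sets $Y$ and all $y\in Y$. So $\approx$ is an equivalence relation, and I call its equivalence classes simply *classes*.

For $k\geq1$, let $D_k(s,t)$ say that the equation holds for some $Y$ with at most $k$ elements. Each $D_k$ is first-order, and $D_1$ is equality. By Lemma 4,
$$D_k(g[\alpha],g[\beta])\iff |\Delta|\le k,\quad\text{where }\Delta=\{\alpha z,\ \beta z \mid z\in\mathsf{FV}(g),\ \alpha z\ne\beta z\}.\tag{2}$$

Near terms have the same head, and the terms $\mathsf{Vr}\,x$ form a single class. Also,
$$\mathsf{Ap}\,s_1\,s_2\approx\mathsf{Ap}\,t_1\,t_2\iff s_1\approx t_1\text{ and }s_2\approx t_2.\tag{3}$$
By (1) and (Free), $\mathsf{Lm}\,x\,s\approx\mathsf{Lm}\,y\,t$ implies $s\approx t$. The converse fails, since different occurrences may be bound. If $\alpha,\beta$ live on a finite set $X$ containing $x$ and $y$, then
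$$\mathsf{Lm}\,x\,(g[\alpha])\approx\mathsf{Lm}\,y\,(g[\beta])\iff \forall z\in\mathsf{FV}(g)\cap X.\ (\alpha z=x\leftrightarrow\beta z=y).\tag{4}$$
This follows from Lemma 5, taking $\sigma=\tau=[X\mapsto x]$ for the right-to-left direction.

Thus each class has a head and zero, one or two *children*: the classes of the immediate subterms of any of its members. Let $\ell(t)\in\mathbb N\cup\{\infty\}$ be the number of leading $\mathsf{Lm}$ constructors of $t$. It depends only on the class of $t$.

**Lemma 6.** The child relation on classes has no cycles.

*Proof.* Fix a name $y$, and consider the three definable partial operations
$$\mathsf{Ap}\,s\,t\mapsto s,\qquad \mathsf{Ap}\,s\,t\mapsto t,\qquad \mathsf{Lm}\,x\,t\mapsto t[y/x].$$
By (1) and Lemma 4, the third is well defined, and all three commute with the finitary maps that fix $y$.

A cycle gives a nonempty composite $d$ of these operations and a term $t$ with $d(t)\approx t$. For a large enough finite $Y\ni y$, the term $t[Y\mapsto y]$ is a fixed point of $d$.

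Let $\varphi(u)$ say that $u$ is not a fixed point of any cyclic rotation of $d$. If $u$ is a fixed point of one rotation, then applying the first operation of that rotation to $u$ yields a fixed point of the next rotation. So $\varphi$ satisfies the premises of (Ind) and holds of all terms, a contradiction. ∎

**Lemma 7** (Common generalization). Finitely many terms from one class are all renamings of a single term.

*Proof.* It suffices to treat two terms, with $s[Y\mapsto y]=t[Y\mapsto y]$ and $y\in Y$. Choose distinct names $p_{ab}$, for $a,b\in Y$, outside $Y$ and fresh for $s$ and $t$. Let $\alpha$ send each $p_{ab}$ to $a$, and let $\beta$ send each $p_{ab}$ to $b$.

Keeping these names fixed, I prove the following by fresh induction on $s$. For every $t$, if the $p_{ab}$ are fresh for $s,t$ and $s[Y\mapsto y]=t[Y\mapsto y]$, then some $g$ satisfies $g[\alpha]=s$ and $g[\beta]=t$.

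- If $s=\mathsf{Vr}\,a$, then $t=\mathsf{Vr}\,b$, where $a=b$ or $a,b\in Y$. Take $g=s$ or $g=\mathsf{Vr}\,p_{ab}$, respectively.
- If $s$ is an application, so is $t$. Apply the hypothesis to both components.
- Let $s=\mathsf{Lm}\,x\,s_1$, with $x$ outside $Y$ and different from the $p_{ab}$. Then $x$ is fresh for $s[Y\mapsto y]$, hence for $t$. By (1), $t=\mathsf{Lm}\,x\,t_1$ for some $t_1$. The hypothesis gives $g_1$ for $s_1$ and $t_1$, and we take $g=\mathsf{Lm}\,x\,g_1$. ∎

### 4.3 Counting occurrences

Let $O_n(x,t)$ say that there are a set $Y$ of $n$ names, different from $x$ and fresh for $t$, and a term $s$, such that
$$Y\subseteq\mathsf{FV}(s)\quad\text{and}\quad s[Y\mapsto x]=t.$$
I call $s$ a *witness* for $Y$. Note that $\mathsf{FV}(s)\subseteq\mathsf{FV}(t)\cup Y$.

The choice of $Y$ does not matter. If $Y'$ is another such set and $\pi$ is a permutation of $Y\cup Y'$ with $\pi(Y)=Y'$, then $s[\pi]$ is a witness for $Y'$. Also, $O_{n+1}$ implies $O_n$, by renaming one member of $Y$ to $x$. Define
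$$\mathsf{occ}(x,t)=\sup\{n\mid O_n(x,t)\}\in\mathbb N\cup\{\infty\}.$$

**Lemma 8.** The following hold:

(a) $\mathsf{occ}(x,t)=0$ if and only if $x\,\#\,t$.

(b) $\mathsf{occ}(x,\mathsf{Vr}\,x)=1$, $\ \mathsf{occ}(x,\mathsf{Ap}\,t_1\,t_2)=\mathsf{occ}(x,t_1)+\mathsf{occ}(x,t_2)$, and $\mathsf{occ}(x,\mathsf{Lm}\,w\,t)=\mathsf{occ}(x,t)$ if $w\ne x$.

(c) $\mathsf{occ}(z,t[\sigma])=\sum_{\sigma x=z}\mathsf{occ}(x,t)$ for finitary $\sigma$.

*Proof.* (a) By Lemma 4, $O_1(x,t)$ implies $x\in\mathsf{FV}(t)$. Conversely, if $x\in\mathsf{FV}(t)$ and $y\,\#\,t$, then $t[y/x]$ is a witness for $\{y\}$.

(b) A witness has the same head as the term, which settles $\mathsf{Vr}$.

Suppose $\mathsf{Ap}\,s_1\,s_2$ is a witness for $Y$, and put $Y_1=Y\cap\mathsf{FV}(s_1)$. Then $s_1$ is a witness in $t_1$ for $Y_1$, and $s_2[Y_1\mapsto x]$ is a witness in $t_2$ for $Y\setminus Y_1$. Conversely, witnesses for disjoint sets that are fresh for both $t_1$ and $t_2$ combine under $\mathsf{Ap}$.

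For $\mathsf{Lm}$, choose $Y$ not containing $w$. Then $w$ is fresh for any witness, so by (1) the witnesses are exactly the terms $\mathsf{Lm}\,w\,s$ with $s$ a witness in $t$.

(c) For each $n$, the statement truncated at $n$ is first-order. It follows from (a) and (b) by fresh induction. ∎

The next two lemmas construct terms with prescribed counts. Fix $K\ge1$.

**Lemma 9** (Splitting). Let $\tau$ live on a finite set $X$, let $k:X\to\{0,\dots,K\}$, and put $S_z=\sum_{\tau x=z}k(x)$ for $z\in X$. Suppose that a term $a$ satisfies $\mathsf{occ}(z,a)\ge S_z$ for all $z\in X$, with equality unless $k(x)=K$ for some $x$ with $\tau x=z$. Then there is a term $g$ such that
$$g[\tau]=a\quad\text{and}\quad \min(K,\mathsf{occ}(x,g))=k(x)\ \text{ for all }x\in X.$$

*Proof.* First, if $y\ne z$, $y\,\#\,t$ and $j\le\min(K,\mathsf{occ}(z,t))$, then some $s$ satisfies $s[z/y]=t$ and $\mathsf{occ}(y,s)=j$. This follows by fresh induction on $t$, for all $j\le K$ at once. At an application, divide $j$ between the two components using Lemma 8(b).

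Now choose distinct names $y_x$, for $x\in X$, outside $X$ and fresh for $a$. For each $x$ in turn, use the above to move $k(x)$ occurrences from $\tau x$ to $y_x$. The resulting term $s$ gives back $a$ when each $y_x$ is renamed to $\tau x$. Moreover, $\mathsf{occ}(y_x,s)=k(x)$ for $x\in X$, and $\mathsf{occ}(z,s)+S_z=\mathsf{occ}(z,a)$ for $z\in X$.

By assumption, every $z\in X$ that is still free in $s$ has a $\tau$-preimage $x_z$ with $k(x_z)=K$. Obtain $g$ from $s$ by simultaneously renaming each $y_x$ to $x$ and each such $z$ to $x_z$. Lemmas 4 and 8(c) give the claim. ∎

**Lemma 10** (Comprehension). Let $c$ be a definable function from names to $\{0,\dots,K\}$ that vanishes outside $\mathsf{FV}(p)$ for some term $p$. For every $n\in\mathbb N$, there is a term $t$ with $\ell(t)=n$ and $\mathsf{occ}(z,t)=c(z)$ for all $z$.

*Proof.* Call a term $r$ *partial* if $\mathsf{occ}(z,r)\in\{0,c(z)\}$ for all $z$. I prove by fresh induction on $s$ that, for every partial $r$, some partial $r'$ satisfies
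$$\mathsf{FV}(r')=\mathsf{FV}(r)\cup\{z\in\mathsf{FV}(s)\mid c(z)>0\}.$$
For $\mathsf{Vr}\,z$, keep $r$ if $z$ is free in it, and otherwise apply $r$ to $c(z)$ copies of $\mathsf{Vr}\,z$. For an application, use the two hypotheses in succession. For $\mathsf{Lm}\,x\,s$, we may assume $x\,\#\,p$, so that $c(x)=0$ and the hypothesis applies directly.

Take $s=p$ and $r=I$, where $I=\mathsf{Lm}\,x\,(\mathsf{Vr}\,x)$. The resulting $r'$ has the required counts. Let $t$ be $\mathsf{Ap}\,I\,r'$ preceded by $n$ abstractions over a fresh name. ∎

## 5 Completeness

This section proves Theorem 3. I expand the language by definable predicates (§5.1), show that finite configurations can be moved into a submodel (§5.2), and conclude by Robinson's test (§5.3).

### 5.1 The expanded language

The *$j$-profile* of a name $z$ over a tuple of terms $\bar t$ is the tuple of numbers $\min(j,\mathsf{occ}(z,t_i))$. Let $Q_{j,e,r}(\bar t)$ say that at least $r$ names have $j$-profile $e$ over $\bar t$. Let **Ren**⁺ be **Ren** with a relation symbol, and its definition, for each $D_k$, $O_n$ and $Q_{j,e,r}$.

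If $M\subseteq N$ are models of **Ren**⁺, all these predicates have the same meaning in both models. In particular, two terms of $M$ are near in $N$ if and only if they are near in $M$.

Write $m\equiv_K n$ for $\min(K,m)=\min(K,n)$. This relation on $\mathbb N\cup\{\infty\}$ is compatible with addition.

### 5.2 Transferring finite configurations

**Prop. 11.** Let $M\subseteq N$ be models of **Ren**⁺, let $U_0$ and $X_0$ be finite nonempty sets of terms and of names of $N$, and let $K\ge1$. There is a sort-preserving map $h:U_0\cup X_0\to M$ that is injective on names, fixes the elements lying in $M$, and does the following on its domain:

(a) It preserves all equations $u=\mathsf{Vr}\,x$, $\ u=\mathsf{Ap}\,v_1\,v_2$, $\ u=\mathsf{Lm}\,x\,v$ and $u=v[y/x]$.

(b) It preserves and reflects $O_n$ and $Q_{j,e,r}$ for $n,j,r\le K$.

(c) It preserves and reflects every $D_k$.

*Proof.* Steps 1 and 2 describe the configuration by generators, Steps 3–5 define $h$, and Steps 6–8 verify its properties.

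**Step 1: Classes.** Call a class of $N$ *old* if it meets $M$, and *new* otherwise. The children of an old class are old.

Let $\mathcal C_0$ be the set of classes of the members of $U_0$, and put $m=|\mathcal C_0|$. Obtain $\mathcal C_{i+1}$ from $\mathcal C_i$ by adding the children of its old classes, and put $\mathcal C=\mathcal C_m$. All new classes in $\mathcal C$ belong to $\mathcal C_0$.

Call $C\in\mathcal C$ *inner* if it is old and belongs to $\mathcal C_{m-1}$, or if it is new and all its children belong to $\mathcal C_0$. Call the other members of $\mathcal C$ *leaves*. The children of inner classes belong to $\mathcal C$. In each constructor equation in (a), the class of $u$ is inner.

**Step 2: Generators.** Let $U$ initially consist of $U_0$ and one element of $M$ from each old class in $\mathcal C$. By Lemma 6, we can process the classes of $\mathcal C$ with parents before children. For each class $C$, do the following.

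1. If $C$ is old, the members of $U\cap C\cap M$ are near in $M$. By Lemma 7 in $M$, choose $a_C\in M$ of which they are all renamings within $M$.
2. By Lemma 7 in $N$, choose a *generator* $g_C$ of which all members of $U\cap C$ are renamings. If $C$ is old, require also that $a_C=g_C[\tau_C]$ for some finitary $\tau_C$.
3. If $C$ is inner, write $g_C$ as $\mathsf{Vr}\,x$, $\mathsf{Ap}\,u_1\,u_2$ or $\mathsf{Lm}\,x\,u_1$, and add the $u_i$ to $U$. If $C$ is also old, decompose $a_C$ within $M$ and add its immediate subterms to $U$ too.

Terms are only ever added to classes that have not yet been processed.

Choose a finite set $X\supseteq X_0$ that contains the names in these decompositions, and on which all the maps used live. The maps used in item 1 live on $X\cap M$. Let $\Sigma$ be the monoid of maps living on $X$, and put
$$V_C=\{g_C[\sigma]\mid\sigma\in\Sigma\},\qquad V=\bigcup_{C\in\mathcal C}V_C .$$
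The set $V$ contains $U$ and every $a_C$. I will define $h$ on $V\cup X$.

**Step 3: Names.** Let $\bar a$ list the terms $a_C$ for the old leaves $C$, and put $K'=K|X|$. For a $K$-profile or $K'$-profile $e$ over $\bar a$, let $A_e^M$ and $A_e^N$ be the sets of names with that profile in $M$ and in $N$. The two models agree on the predicates $O$ and $Q$, so

(†) $\ A_e^M\subseteq A_e^N$, and the two sets are either equal or both infinite.

Hence every name in $X\setminus M$ shares its $K'$-profile with infinitely many names of $M$. Choose an injection $h$ from $X$ to the names of $M$ that preserves $K'$-profiles over $\bar a$, fixes $X\cap M$, and sends $X\setminus M$ outside $X$.

Put $X'=h(X)$. For $\sigma\in\Sigma$, let $\sigma'$ be the map living on $X'$ that equals $h\sigma h^{-1}$ there.

**Step 4: Leaves.** Let $\ell_0\in\mathbb N$ bound all the finite values of $\ell$ on $\bar a$. For each leaf $C$, I construct a term $g'_C\in M$ such that:

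- (L1) $\mathsf{occ}(hx,g'_C)\equiv_K\mathsf{occ}(x,g_C)$ for all $x\in X$.
- (L2) For each $K$-profile, the number of names of $N$ outside $X$ with that profile over the leaf generators $g_C$ is $\equiv_K$ to the number of names of $M$ outside $X'$ with that profile over the terms $g'_C$.
- (L3) If $C$ is old, then $g'_C[\tau'_C]=a_C$.
- (L4) If $C$ is the $i$-th new leaf, where $i\ge1$, then $\ell(g'_C)=\ell_0+i\,|\mathcal C|$.

*Old leaves.* Put $k(x)=\min(K,\mathsf{occ}(x,g_C))$. By Lemma 8(c), the data $a_C,\tau_C,k$ satisfy the hypothesis of Lemma 9 in $N$. That hypothesis compares counts in $a_C$ only with numbers $S_z\le K'$, and it demands equality only when $S_z<K'$. Since $h$ preserves $K'$-profiles, the hypothesis also holds in $M$ for $a_C,\tau'_C,k\circ h^{-1}$. Lemma 9 gives $g'_C$ satisfying (L1) and (L3).

By Lemma 8(c), a name outside $X$ occurs as often in $g_C$ as in $a_C$. Likewise, a name outside $X'$ occurs as often in $g'_C$ as in $a_C$.

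*New leaves.* The *colour* of a name of $N$ is its $K$-profile over the generators of the new leaves. I colour the names of $M$ as well. For $x\in X$, give $hx$ the colour of $x$. For each $K$-profile $e$ over $\bar a$, compare $B=A_e^N\setminus X$ with $B'=A_e^M\setminus X'$.

- If $A_e^N$ is finite, then $B=B'$ by (†) and the choice of $h$. Keep the colours of these names.
- Otherwise $B$ and $B'$ are both infinite. Choose a colour $f$ that infinitely many names in $B$ have. If $e$ is zero, choose $f$ to be zero; this is possible because infinitely many names are fresh for all generators. Give each other colour to exactly $\min(K,b)$ names of $B'$, where $b$ is the number of names of $B$ with that colour. Give $f$ to the rest of $B'$.

Each coordinate of this colouring is definable in $M$. It vanishes except on the free names of $\bar a$ and finitely many further names. Lemma 10 realizes each coordinate by a term $g'_C$ satisfying (L4). Properties (L1) and (L2) hold by construction.

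**Step 5: Definition of $h$ on terms.** Process the classes with children before parents. Once $g'_C$ is available and satisfies (L1), define
$$h(g_C[\sigma])=g'_C[\sigma']\qquad(\sigma\in\Sigma).$$
By (L1), $h$ maps $\mathsf{FV}(g_C)\cap X$ onto $\mathsf{FV}(g'_C)\cap X'$. So $h$ is well defined on $V_C$, by Lemma 4. For $v\in V_C$, $\sigma\in\Sigma$ and $x\in X$, we have
$$h(v[\sigma])=(hv)[\sigma'],\qquad \mathsf{occ}(hx,hv)\equiv_K\mathsf{occ}(x,v),\tag{5}$$
the second by Lemma 8(c).

For an inner class $C$, let $g'_C$ be $\mathsf{Vr}\,(hx)$, $\mathsf{Ap}\,(hu_1)\,(hu_2)$ or $\mathsf{Lm}\,(hx)\,(hu_1)$, following the decomposition of $g_C$. Then (L1) holds for $C$, by Lemma 8 and by (5) for the children.

**Step 6: Equations and parameters.** By (5), $h$ preserves the equations $u=v[y/x]$. Now consider a constructor equation over $V\cup X$ whose left side is $u=g_C[\sigma]$, with $C$ inner. The case of $\mathsf{Vr}$ is immediate.

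If $u=\mathsf{Ap}\,v_1\,v_2$, then $v_i=u_i[\sigma]$ by (Free). So (5) gives $hu=\mathsf{Ap}\,(hv_1)\,(hv_2)$.

If $u=\mathsf{Lm}\,y\,v$, let $E$ be the child of $C$. For some $\alpha,\beta\in\Sigma$, the equation reads
$$(\mathsf{Lm}\,x\,(g_E[\alpha]))[\sigma]=\mathsf{Lm}\,y\,(g_E[\beta]).$$
The condition in Lemma 5 holds automatically for names outside $X$. So it depends on $g_E$ only through $\mathsf{FV}(g_E)\cap X$, and it transfers to $M$ along $h$. This proves (a).

Next, I show that $h$ fixes $a_C$ and all members of $U\cap C\cap M$, by induction over the old classes with children first. For a leaf, $h(a_C)=a_C$ is (L3). For an inner class, $a_C$ was decomposed into elements of $M$ that $h$ fixes, and $h$ preserves that decomposition.

Any member of $U\cap C\cap M$ is $a_C[\rho]$ with $\rho$ living on $X\cap M$. Since $\rho'=\rho$, it is fixed too. In particular, $h$ fixes $U_0\cap M$.

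**Step 7: Counting.** The predicates $O_n$ are covered by (5). For $z\notin X$ and $v\in V_C$, Lemma 8 gives
$$\mathsf{occ}(z,v)=\sum_{E\text{ leaf}}n_{C,E}\cdot\mathsf{occ}(z,g_E),$$
where the coefficients $n_{C,E}\in\mathbb N$ are determined by the decompositions. The same formula holds in $M$ for $z\notin X'$, with $hv$ and $g'_E$ in place of $v$ and $g_E$.

Thus, outside $X$ and $X'$, the $K$-profile of a name over any tuple from $V$, or over its image, is the same function of its $K$-profile over the leaves. Using (L2) for these names and (5) for the names in $X$, the number of names with any given profile is preserved up to $\equiv_K$. This proves (b).

**Step 8: Distance.** If $u,v\in U_0$ lie in the same class, (c) follows from (2), because $h$ carries the set $\Delta$ for $u,v$ onto the one for $hu,hv$. It remains to show that members of $U_0$ in different classes have images in different classes.

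Let $hC$ be the class of $g'_C$ in $M$, which contains $h(V_C)$. Call a pair of distinct classes $C,C'\in\mathcal C$ a *collision* if $hC=hC'$. I need three facts.

(i) *Two old classes do not collide.* Their images contain $a_C$ and $a_{C'}$, which are not near.

(ii) *A new leaf collides with no class.* Starting from any $C'\in\mathcal C$, pass to the child as long as the current class is inner with head $\mathsf{Lm}$. By Lemma 6, this stops at some class $E$ after $d<|\mathcal C|$ steps, and $\ell(g'_{C'})=d+\ell(g'_E)$. The value $\ell(g'_E)$ is at most $\ell_0$, or is infinite, or is one of the values in (L4). So $\ell(g'_{C'})=\ell_0+i|\mathcal C|$ forces $d=0$ and $C'$ to be the $i$-th new leaf.

(iii) *If two inner classes collide, then so does some pair of corresponding children.* The two classes have the same head, which is not $\mathsf{Vr}$, and corresponding children have the same image. Suppose all corresponding children were equal. For $\mathsf{Ap}$, (3) would give $C=C'$. For $\mathsf{Lm}$, the criterion (4) holds for $g'_C,g'_{C'}$ in $M$. It depends only on the free names in $X'$ of the image of the child's generator. So it would hold for $g_C,g_{C'}$ in $N$, again giving $C=C'$.

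Now suppose that $C_0,C'_0\in\mathcal C_0$ collide. Given a collision $C_i,C'_i\in\mathcal C_i$ with $i<m$, both classes are inner: old ones by definition, and new ones by (ii). So (iii) gives a collision of children $C_{i+1},C'_{i+1}\in\mathcal C_{i+1}$.

By (i), one of $C_m,C'_m$ is new, say $C_m$. Children of old classes are old, so $C_0,\dots,C_m$ are all new, and therefore belong to $\mathcal C_0$. By Lemma 6 they are distinct. This contradicts $|\mathcal C_0|=m$, and proves (c). ∎

### 5.3 Proof of the main theorem

**Lemma 12.** $\mathcal T$ embeds into every model $N$ of **Ren**⁺, as a structure for the expanded language.

*Proof.* Identify $\mathsf{Var}$ with a set of names of $N$. With the operations restricted to these names, the terms of $N$ form a CE renset. So Theorem 1 gives a homomorphism $\iota$. It is injective by induction on size and (Free), since any two abstractions can be written with the same bound name.

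By Lemma 8, $\iota$ preserves occurrence counts, and names outside $\mathsf{Var}$ are fresh for its image. Hence it preserves and reflects the predicates $O$ and $Q$. (The zero profile has infinitely many names in both structures.)

Clearly $\iota$ preserves $D_k$. Conversely, suppose $(\iota s)[Y\mapsto y]=(\iota t)[Y\mapsto y]$ with $y\in Y$ and $|Y|\le k$. Put $Y_0=Y\cap\mathsf{Var}$. If $Y_0$ is empty, then $s=t$. Otherwise, choose $y_0\in Y_0$ and apply $[Y\mapsto y_0]$ to both sides. Lemma 4 and injectivity give $s[Y_0\mapsto y_0]=t[Y_0\mapsto y_0]$. ∎

*Proof of Theorem 3.* Let $M\subseteq N$ be models of **Ren**⁺, and let an existential sentence with parameters from $M$ hold in $N$. By choosing a true disjunct and naming all subexpressions, we may assume that its matrix is a conjunction of:

- equations as in Prop. 11(a);
- equations and disequations between name variables;
- possibly negated predicates $D$, $O$ and $Q$ applied to variables.

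Equality of terms is covered by $D_1$. Apply Prop. 11 to the parameters and witnesses, with $K$ at least every index that occurs. The images of the witnesses show that the sentence holds in $M$.

By Theorem 2, **Ren**⁺ is model complete. By Lemma 12, each of its models is an elementary extension of a copy of $\mathcal T$. So **Ren** proves exactly the sentences true in $\mathcal T$. Its axioms form a decidable set, so a sentence can be decided by searching for a proof of it or of its negation. ∎

## 6 Connection to Nominal Logic

Theorem 3 already decides all statements about swapping and freshness, but it proves them using renaming. This section shows that the nominal axioms suffice on their own, and that their language is strictly weaker.

The theory **Nom** has the constructors, swapping and freshness as primitives. Its axioms are:

- swapping commutes with each constructor, acting also on the name arguments;
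- the equations for $\mathsf{FV}$ of the three constructors in §4.1;
- if $y\,\#\,t$, then $\mathsf{Lm}\,x\,t=\mathsf{Lm}\,y\,(t[x\wedge y])$;
- (Free), (Fresh) and ordinary structural induction, in which $\varphi(\mathsf{Lm}\,x\,t)$ must follow from $\varphi(t)$.

All of these are provable in the usual nominal-logic theory of λ-terms [3, 16].

**Theorem 13.** **Nom** proves exactly the sentences of its language that are true of λ-terms.

*Proof.* I repeat Sections 4 and 5 with finitary *permutations* in place of finitary maps. Here are all the points that change.

*Fresh induction.* Ordinary induction shows that each swapping is an involution that preserves swapping and freshness, hence an automorphism. Let $H(\bar p)$ express the premises of fresh induction for $\varphi(t,\bar p)$, where $\bar p$ includes the items to be avoided. The formula $\forall\bar p.\ H(\bar p)\to\varphi(t,\bar p)$ has no parameters, so it is invariant under swapping. It can therefore be proved by ordinary induction on $t$, swapping the bound name with a fresh one in the $\mathsf{Lm}$ case. This standard argument [17] yields fresh induction. Lemmas 4 and 5 follow as before, using sequences of swappings.

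*Nearness.* Now $s\approx t$ means that $t=s[\pi]$ for a finitary permutation $\pi$, and $D_k$ requires that $\pi$ move at most $k$ names. Lemma 7 becomes trivial.

Equivalence (2) still holds. Any suitable $\pi$ moves all of $\Delta$, and the partial injection $\alpha z\mapsto\beta z$ on $\Delta$ extends to a permutation of $\Delta$. Equivalence (4) follows from Lemma 5, with $\sigma=\beta\alpha^{-1}$ and $\tau$ the identity.

Only the left-to-right direction of (3) survives, which suffices to define children. The other direction was used only in Step 8(iii), where the following replaces it. For permutations $\alpha_i,\beta_i$ living on $X$,
$$\mathsf{Ap}\,(g_1[\alpha_1])\,(g_2[\alpha_2])\approx\mathsf{Ap}\,(g_1[\beta_1])\,(g_2[\beta_2])$$
holds if and only if the pairs $(\alpha_iz,\beta_iz)$, for $i=1,2$ and $z\in\mathsf{FV}(g_i)\cap X$, form a partial injection. Like (4), this condition transfers along $h$ in both directions.

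*Acyclicity.* Write $t\rhd s$ if $s$ is an immediate subterm of $t$, under any choice of bound name. A cycle of classes gives a chain $t\rhd t_1\rhd\dots\rhd t_n=t[\pi]$, where $\pi$ moves at most $k$ names. For fixed $n$ and $k$, having such a chain is a first-order property of $t$, invariant under swapping. It passes from $t$ to $t_1$, because $t_n\rhd t_1[\pi]$. So ordinary induction shows that no term has it.

*Counting.* Replace $\mathsf{occ}(z,t)$ by the indicator function of $z\in\mathsf{FV}(t)$, and addition of occurrence counts by maximum. Profiles become vectors of bits, while numbers of names are still compared by $\equiv_K$. Lemma 8 is immediate, and Lemma 10 keeps its proof for functions $c$ with values in $\{0,1\}$. Lemma 9 is not needed: for an old class take $g_C=a_C$ and $\tau_C$ the identity, and for an old leaf take $g'_C=a_C$.

With these changes, the proof of Prop. 11 applies, with swapping equations in place of renaming equations.

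*Embedding.* Evaluate raw λ-terms in a model $N$. Evaluation respects swapping and freshness, so by the third axiom it respects alpha-equivalence. This defines $\iota$. Injectivity and the predicates $O_1$ and $Q$ are handled as in Lemma 12. If $\iota t=(\iota s)[\pi]$, then $\pi$ maps $\mathsf{FV}(s)$ onto $\mathsf{FV}(t)$. By the argument for (2), some permutation of $\mathsf{Var}$ agrees with $\pi$ on $\mathsf{FV}(s)$ and moves no more names than $\pi$. So $\iota$ reflects $D_k$.

The expansion of **Nom** is therefore model complete, and the λ-terms embed into each of its models. Completeness follows. ∎

Popescu showed that swapping cannot define renaming at the level of abstract nominal sets [20, §4]. The next theorem gives a separation on concrete terms, even with the help of the constructors.

**Theorem 14.** Renaming on λ-terms is not first-order definable from the constructors, swapping and freshness.

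*Proof.* Otherwise, "$x$ occurs free at least twice in $t$" would be definable in this language. By the model completeness just proved, it would be defined by an existential formula $\psi(x,t)$ of the expanded nominal language.

Let $M$ be the structure of λ-terms, and let $N$ be a nonprincipal ultrapower of $M$ over $\mathbb N$. Fix names $w\ne x$. Let $u\in N$ be represented by the sequence whose $i$-th entry is $\mathsf{Ap}\,(\mathsf{Vr}\,x)\,(\mathsf{Vr}\,x)$ under $i$ abstractions over $w$. Then $\psi(x,u)$ holds in $N$. Apply the nominal version of Prop. 11 to $x$, $u$ and the witnesses, so that $\psi(x,hu)$ holds in $M$.

The class of $u$ and all its descendants have $\ell=\infty$, so they are new and have head $\mathsf{Lm}$. Descending from $u$ through inner classes thus leads to a new leaf $E$. Step 4 prescribes only the free names of $g'_E$ and the value $\ell(g'_E)$. We may therefore choose $g'_E$ so that each free name occurs exactly once.

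The term $hu$ is obtained from $g'_E$ by permutations and abstractions. So $x$ occurs free in it at most once, contradicting $\psi(x,hu)$. ∎

## 7 Beyond Renaming

Two other standard operators lie on the far side of the boundary.

**Prop. 15.** The first-order theory of $\mathcal T$ ceases to be recursively enumerable if one adds either of the following:

(a) capture-avoiding substitution of terms for names;

(b) a sort of finitary permutations, with their application to names.

*Proof.* By Trakhtenbrot's theorem [23], the sentences about one binary relation that hold in all finite structures are not recursively enumerable. The sets $\mathsf{FV}(d)$ are exactly the finite sets of names, and can serve as domains. It suffices to find a formula that, as its parameters vary, defines every binary relation on every such domain. Finite validity is then expressed by quantifying over $d$ and the parameters.

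(a) Let $R_t(x,y)$ say that $t$ results from substituting $\mathsf{Ap}\,(\mathsf{Vr}\,x)\,(\mathsf{Vr}\,y)$ for a free name of some term. A finite relation equals $R_t$ for $t=\mathsf{Ap}\,p_1\,(\mathsf{Ap}\,p_2\,(\cdots I))$, where the $p_i$ encode its pairs in this way and $I=\mathsf{Lm}\,z\,(\mathsf{Vr}\,z)$.

(b) The relation $x\sim_\pi y$, meaning that $x$ and $y$ lie on the same cycle of $\pi$, is definable: every set $\mathsf{FV}(s)$ that contains $x$ and is closed under $\pi$ must contain $y$.

Given a relation on a finite domain, choose a new name $e_{xy}$ for each of its pairs. Let $\pi$ have one cycle for each $x$ in the domain, consisting of $x$ and all the names $e_{xy}$. Let $\rho$ have one cycle for each $y$, consisting of $y$ and all the names $e_{xy}$. If $\mathsf{FV}(t)$ is the set of new names, the relation is defined by $\exists z\in\mathsf{FV}(t).\ z\sim_\pi x\wedge z\sim_\rho y$. ∎

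## 8 Conclusion and Related Work

The renset equations, with freeness, fresh names and induction, capture the entire first-order theory of λ-terms with renaming. The nominal axioms do the same for swapping. The proofs have not been mechanized.

**Decision procedures for terms.** Fig. 1 lists the closest earlier results.

| Work | Binders | Quantifiers over bindable names | Beyond the constructors | Fragment decided |
|---|---|---|---|---|
| Mal'cev [14], Maher [13], Comon and Lescanne [4] | no | n/a | none | first-order |
| Kuncak and Rinard [10] | no | n/a | leafwise relations | first-order |
| Lugiez [12] | yes | no | higher-order patterns | first-order |
| Ayala-Rincón et al. [1] | yes | no | swapping, freshness | ∃∀ |
| Cheney [2] | yes | yes | swapping, freshness | existential |
| Gabbay and Mathijssen [7], Schäfer et al. [22] | yes | no | substitution | equations |
| This paper | yes | yes | renaming, swapping, freshness | first-order |

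*Fig. 1. Decidability results for theories of terms.*

Lugiez's result is the closest in its quantifier structure. However, the arguments of an unknown in a pattern must be distinct bound variables. This excludes non-injective renaming, and names are not objects over which one quantifies. Nominal unification [24] and its extensions with unknown names [2, 11] concern existential problems.

The use of very different large terms to satisfy disequations, as in (L4), goes back to the classical work on term algebras. Combining term decomposition with counting up to a threshold is in the spirit of Kuncak and Rinard's term powers, which have neither binders nor operations parameterized by a name. Lemma 7 is a form of anti-unification [19]. The easy Prop. 15(a) parallels known undecidability results for term algebras with a subterm relation or a substitution operator [25, 15].

**Axiomatizations of renaming.** Actions of simultaneous renamings were studied by Gabbay and Hofmann [6], and related to single renamings by Pitts [18]. I rederived the action by induction in §4.1, because terms in nonstandard models need not be finitely supported. Popescu [21] compares swapping and renaming by the strength of their recursors. Theorem 14 and Prop. 15 compare the operators by what they can define.

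**Other signatures.** The proofs do not depend on $\mathsf{Ap}$ being the only first-order constructor. Given finitely many more, including constants, one adds the analogous axioms and repeats each $\mathsf{Ap}$ case for them. So Theorems 3 and 13 also hold for unsorted ground nominal terms over any finite signature with a binary symbol. Many-sorted signatures are not covered. There, the sort of a term can constrain its number of free occurrences, for example to be even, and Lemma 10 would have to be replaced.

**Complexity and the induction scheme.** Since $\mathsf{Ap}$ is a pairing function, no decision procedure can run in elementary time [5], just as for ordinary term algebras. Finding efficient procedures for useful fragments is a natural next step. Finally, the full strength of (Ind) was used only in Lemma 6. I do not know whether fresh induction alone is complete for renaming, as it is for swapping.
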